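\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\se}{\subseteq}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\uE}{\underline{\Ec}}
\newcommand{\um}{{\underline{m}}}
\newcommand{\un}{\underline{n}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fq}{{\mathbb{F}_q}}
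\newcommand{\pf}{\mathfrak{p}}
\newcommand{\ff}{\mathfrak{f}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Dr}{Dr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sht}{Sht}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tan}{Tan}
\newcommand{\ShtG}{\Sht_{r,\Gamma_0(\pf^n)}}

\begin{document}

\title{Drinfeld Level Structures on Shtukas via Additive Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bieker's theorem that the moduli stack of Drinfeld shtukas with Drinfeld $\Gamma_0(\mathfrak{p}^n)$-level structure is regular, is finite flat over the stack without level, and relatively compactifies the stack with naive level. The proof rests on one tangent space computation and on explicit equations for cyclicity.
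\end{abstract}

\maketitle

\section{Introduction}

Katz and Mazur \cite{KM} used Drinfeld's notion of level structure \cite{Dri74} to construct regular integral models of modular curves. Bieker \cite{Bie23} carried their theory of $\Gamma_0(p^n)$-structures over to Drinfeld shtukas of arbitrary rank. The purpose of this note is to give an elementary proof of his main results. We begin by recalling them.

Let $0 \neq \infty$ be rational points of a smooth, projective, geometrically connected curve $X$ over $\Fq$, and put $X' = X \setminus \{\infty\}$. Write $\Oc_0$ for the completed local ring at $0$ and $\pf$ for its maximal ideal. A \emph{Drinfeld shtuka} $\uE = (x, \Ec, \ph)$ of rank $r$ over an $\Fq$-scheme $S$ consists of a leg $x \in X'(S)$, a rank $r$ vector bundle $\Ec$ on $X_S$, and an isomorphism $\ph \colon \sigma^*\Ec \to \Ec$ outside the graphs $\Gamma_x$ and $\Gamma_\infty$. Here $\sigma$ is induced by the $q$-Frobenius of $S$. It is required that
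\begin{itemize}
\item $\ph$ extends across $\Gamma_x$, with cokernel a line bundle on $\Gamma_x$, and
\item $\ph^{-1}$ extends across $\Gamma_\infty$, with cokernel a line bundle on $\Gamma_\infty$.
\end{itemize}
By \cite[Propositions 3.2 and 3.3]{Dri87}, these objects form a Deligne-Mumford stack $\Sht_r$ that is smooth of relative dimension $2r-2$ over $X'$. This is the only theorem about shtukas that we use.

A \emph{$\pf^n$-isogeny} is an injective map $\uE' \hookrightarrow \uE$ of Drinfeld shtukas whose cokernel is finite locally free over $S$ and killed by $\pf^n$. Drinfeld's functor $\Dr_q$, recalled in Section \ref{secGroups}, turns the cokernel into a submodule scheme $H$ of $\uE[\pf^n] = \Dr_q(\Ec/\pf^n\Ec)$.

\begin{defn}[{\cite[Sections 4 and 5]{Bie23}}]
\label{defnLevel}
A \emph{generator} of $H$ is an $\Oc_0$-linear map $\iota \colon \pf^{-n}/\Oc_0 \to H(S)$ whose values form a full set of sections of $H$, and whose values on $\pf^{-1}/\Oc_0$ form a full set of sections of some finite locally free closed subscheme of $\uE[\pf]$. We call $H$, and the isogeny, \emph{cyclic} if a generator exists fppf-locally on $S$. A \emph{$\Gamma_0(\pf^n)$-level structure} on $\uE$ is a factorisation
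$$ \pf^n\uE = \uE_r \hookrightarrow \uE_{r-1} \hookrightarrow \ldots \hookrightarrow \uE_0 = \uE $$
of the inclusion into cyclic $\pf^n$-isogenies. The resulting moduli stack is denoted by $\ShtG$.
\end{defn}

The main theorem is the following.

\begin{thm}[{\cite[Theorem 1.2]{Bie23}}, see Section \ref{secReg}]
\label{thmMain}
For all $r \geq 1$ and $n \geq 0$, the stack $\ShtG$ is a regular Deligne-Mumford stack locally of finite type over $\Fq$. Its map to $\Sht_r$ is schematic, finite and flat, and is \'etale away from $0$.
\end{thm}

We also recover the comparison with the stack $\Sht_{r,\Omega}$ of shtukas with naive level. Here $\Omega$ is the standard simplex of side length $n$ in the building of $\GL_r$ at $0$, and $\Sht_{r,\ff}$ denotes the stack with parahoric level attached to a facet $\ff \prec \Omega$.

\begin{thm}[{\cite[Theorem 1.3]{Bie23}}, see Section \ref{secComp}]
\label{thmComp}
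The map $\Sht_{r,\Omega} \to \varprojlim_{\ff \prec \Omega} \Sht_{r,\ff}$ is a quasi-compact open immersion with schematic image $\ShtG$. The induced map $\Sht_{r,\Omega} \to \ShtG$ is an isomorphism away from $0$, and is an isomorphism everywhere if $n = 1$.
\end{thm}

In \emph{loc.\ cit.} the isomorphism away from $0$ is asserted for the map to the limit itself. Remark \ref{remBack} shows that it has to be understood as above.

The proof of Theorem \ref{thmMain} in \cite{Bie23}, which is the only one we know of, follows \cite{KM} and reduces to supersingular points. It needs the Serre-Tate theorem for shtukas, the classification of local shtukas, a comparison with Drinfeld modules, non-emptiness and closure relations for Newton strata, and Drinfeld's deformation rings of formal modules. The reduction is made three times: for $M$-structures, for balanced structures and for schemes of generators. The related theorem of Kondo and Yasuda \cite{KY} on quotients of Drinfeld modular schemes is also proved by reduction to supersingular points.

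None of these tools is needed here. Locally, $\uE[\pf^n]$ is the kernel of a single additive polynomial $f$, and we make two observations.
\begin{enumerate}
\item A full level structure is a factorisation of $f$. In characteristic $\pf$, if the images of a suitable basis do not move to first order, then $f$ is a $q$-th power and does not move either. The shtuka can then only move at $\infty$. This bounds the tangent space at every point, whatever its Newton polygon.
\item A module scheme $H$ is cyclic if and only if its torsion shtuka has a complete flag satisfying equations $a_j = b_j^{q-1}a_{j+1}$, and such a flag is unique. This describes $\ShtG$ as a closed substack of a flag bundle over $\Sht_r$.
\end{enumerate}

Several ideas are borrowed. The rigidity of $\sigma^*\Ec$ under first order deformations underlies Drinfeld's smoothness theorem \cite{Dri87}. The use of the values of a level structure as local parameters goes back to \cite[Proposition 4.3]{Dri74}. The description of the scheme of generators, the comparison of coefficients that ends its proof, and the descent of regularity along it come from \cite[Chapter 6]{KM} and its adaptation in \cite[Section 5]{Bie23}. Our flag corresponds to the standard cyclic subgroups of \cite[Section 6.7]{KM}, and for $n=1$ the equation for generators is the analogue of that of Tate and Oort \cite{TO}. The maps in Section \ref{secComp}, and the open condition used there, are those of \cite{Bie23}.

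\subsection*{Organisation.}
Section \ref{secGroups} translates torsion shtukas into additive polynomials. Section \ref{secFull} contains the tangent space computation. In Section \ref{secCyc} we find the equations for cyclicity and prove Theorem \ref{thmMain}. Theorem \ref{thmComp} is deduced in Section \ref{secComp}.

\subsection*{Notation.}
There is nothing to prove for $n = 0$, so we assume $n \geq 1$. We fix a uniformiser $\varpi \in \Oc_{X,0}$ and put $D_n = \Spec(\Oc_0/\pf^n)$ and $\pf^m\Ec = \Ec(-m[0])$. If $Y$ lies over $X'$, then $Y^\circ$ is the complement of its fibre over $0$. The letter $\ell$ always denotes an algebraically closed field.

We use the following standard facts. A finite map between regular schemes of finite type over a field and of the same pure dimension is flat, and regularity descends along faithfully flat maps of noetherian schemes \cite[Theorems 23.1 and 23.7]{Mat}. A proper map is finite if it is quasi-finite, and is a closed immersion if it is a monomorphism \cite[18.12.4 and 18.12.6]{EGA}.

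\section{Torsion shtukas and additive polynomials}
\label{secGroups}

We recall the group schemes attached to shtukas and embed them into the additive group. This is an additive version of the embedding into $\A^1$ in \cite[Section 3.3]{Bie23}, obtained by the classical cyclic vector argument.

\subsection{Additive polynomials.}
For an $\Fq$-algebra $R$, let $R\{\tau\} \se R[T]$ be the ring of $\Fq$-linear polynomials under composition, where $\tau = T^q$. Division with remainder shows that a monic $g \in R\{\tau\}$ divides $f \in R\{\tau\}$ in $R[T]$ if and only if $f = h \circ g$ with $h \in R\{\tau\}$.

If $\iota$ is an $\Fq$-linear map to $R$ and $V$ is a finite subspace of its source, we put
$$ f_{\iota,V} = \prod_{\alpha \in V} (T - \iota(\alpha)). $$
From $\prod_{c \in \Fq}(T - cy) = T^q - y^{q-1}T$ we see by induction that $f_{\iota,V} \in R\{\tau\}$ and that
\begin{equation}
\label{eqRec}
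f_{\iota, V \oplus \Fq\alpha} = \bigl(\tau - f_{\iota,V}(\iota(\alpha))^{q-1}\bigr) \circ f_{\iota,V}.
\end{equation}

\subsection{Coordinates.}
A \emph{$\pf^n$-torsion shtuka} over $R$ is a left $R\{\tau\}$-module $\Fc$, finite locally free over $R$, with a commuting action of the $\Fq$-algebra $\Oc_0/\pf^n$. The main example is $\Ec/\pf^n\Ec$ with $\tau v = \ph(\sigma^*v)$. Drinfeld's $\Oc_0$-module scheme $\Dr_q(\Fc)$ has the points
$$ \Dr_q(\Fc)(R') = \Hom_{R\{\tau\}}(\Fc, R'), $$
where $\tau$ acts on an $R$-algebra $R'$ as the $q$-th power map. These notions glue over any base scheme.

If $\Fc$ has rank $d$, we call $t \in \Fc$ a \emph{coordinate} if $t, \tau t, \ldots, \tau^{d-1}t$ is an $R$-basis. Over a field, this just means that $t$ generates $\Fc$ over $R\{\tau\}$. Given a coordinate, there is a unique monic $f \in R\{\tau\}$ of degree $q^d$ with $ft = 0$, which we call the \emph{equation} of $\Fc$. The map $P \mapsto P(t)$ identifies $\Dr_q(\Fc)$ with $\ker f \se \mathbb{G}_{a,R}$. If we write $\varpi t = \pi t$ with $\pi \in R\{\tau\}$, then $\varpi$ acts on $\ker f$ through the polynomial $\pi$. The matrix of $\tau$ is the companion matrix of $f$, so it is invertible exactly when $\ker f$ is \'etale.

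\begin{lem}
\label{lemCoord}
\begin{enumerate}
\item For $\uE \in \Sht_r(S)$, the torsion shtuka $\Ec/\pf^n\Ec$ has a coordinate \'etale-locally on $S$.
\item Let $t$ be a coordinate on $\Fc$ with equation $f$. Then $g \mapsto \Fc' = R\{\tau\}gt$ is a bijection from monic divisors $g \in R\{\tau\}$ of $f$ of degree $q^e$ to $\tau$-stable submodules with locally free quotient of rank $e$. The submodule $\Fc'$ is $\varpi$-stable if and only if $\ker g$ is.
\item In (2), write $f = h \circ g$. Then $t$ is a coordinate on $\Fc/\Fc'$ with equation $g$, and $gt$ is a coordinate on $\Fc'$ with equation $h$. The restriction map $\Dr_q(\Fc) \to \Dr_q(\Fc')$ is $g \colon \ker f \to \ker h$, which is finite locally free of rank $q^e$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The coordinates form an open subscheme of the total space of the vector bundle $\Fc = \Ec/\pf^n\Ec$. This subscheme is smooth over $S$, so it is enough to find a coordinate when $S = \Spec \ell$. Decompose $\Fc = \Fc_{\mathrm{nil}} \oplus \Fc_{\mathrm{et}}$ with $\tau$ nilpotent on the first summand and bijective on the second. As $\dim \Fc/\tau\Fc \leq 1$, the first summand is generated over $\ell\{\tau\}$ by one element $t_0$. By Lang's theorem \cite{Lang}, a bijective $q$-linear map over $\ell$ has a basis of fixed vectors. Let $u_1, \ldots, u_d$ be such a basis of $\Fc_{\mathrm{et}}$, and put $t_1 = \sum c_iu_i$ with $c_i \in \ell$ linearly independent over $\Fq$. An additive polynomial killing $t_1$ vanishes at all $c_i$, so it has at least $q^d$ roots. Hence $t_1$ generates $\Fc_{\mathrm{et}}$, and for the same reason so does each $\tau^jt_1$. Since $\tau^j(t_0+t_1) = \tau^jt_1$ for large $j$, the element $t_0+t_1$ generates $\Fc$.

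(2) and (3). The image of $t$ in a locally free quotient generates every fibre, so it is a coordinate. Its equation $g$ divides $f$, and the kernel of the quotient map is $R\{\tau\}g/R\{\tau\}f \cong R\{\tau\}/R\{\tau\}h$. Conversely, each $g$ gives the free quotient $R\{\tau\}/R\{\tau\}g$. Both stability conditions say that $g$ divides $g \circ \pi$. Finally, $g \colon \ker f \to \ker h$ is a base change of $g \colon \A^1_R \to \A^1_R$.
\end{proof}

All we need to know about full sets of sections is \cite[Theorem 1.10.1]{KM}: sections $P_1, \ldots, P_d$ form a full set of sections of a closed subscheme of $\A^1_R$, finite locally free of rank $d$, if and only if this subscheme is defined by $\prod (T-P_i)$. Applying this with a coordinate on $\Ec/\pf^n\Ec$, we see that the subscheme of $\uE[\pf]$ in Definition \ref{defnLevel} lies in $H$. As $\uE[\pf]$ is the kernel of $\varpi$ on $\uE[\pf^n]$, the notion of generator depends only on the module scheme $H = \Dr_q(\Fc)$. In any coordinate on $\Fc$, a linear map $\iota \colon \pf^{-n}/\Oc_0 \to H(R)$ is thus a generator if and only if
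\begin{equation}
\label{eqGen}
f_{\iota,\pf^{-n}/\Oc_0} = f \qquad \text{and} \qquad f_{\iota,\pf^{-1}/\Oc_0} \text{ divides } \pi .
\end{equation}

\subsection{Isogenies.}
The next lemma lets us pass from flags back to chains of shtukas.

\begin{lem}
\label{lemIsog}
Let $\uE \in \Sht_r(S)$ and $\pf\Ec \se \Ec' \se \Ec$. Suppose that $\Ec'/\pf\Ec$ is $\tau$-stable and that $\Ec/\Ec'$ is locally free of rank $d$ over $S$. Then $(x, \Ec', \ph)$ is a Drinfeld shtuka.
\end{lem}

\begin{proof}
Near each point of $\{0\} \times S$ there is a basis $e_1, \ldots, e_r$ of $\Ec$ such that $\varpi e_1, \ldots, \varpi e_d, e_{d+1}, \ldots, e_r$ is a basis of $\Ec'$. So $\Ec'$ is a vector bundle with $\det\Ec' = \pf^d\det\Ec$. Over $X'$, the map $\ph$ restricts to $\ph' \colon \sigma^*\Ec' \to \Ec'$. Since $\sigma$ fixes $\varpi$, the determinants of $\ph'$ and $\ph$ generate the same ideal. Thus the Fitting ideal of $\coker \ph'$ is the ideal of $\Gamma_x$. It follows that $\coker\ph'$ has length one on each geometric fibre over $S$. It is therefore locally generated by one element, and so locally isomorphic to $\Oc_{\Gamma_x}$. Near $\infty$ nothing has changed.
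\end{proof}

\section{Full level structures on shtukas}
\label{secFull}

In this section we construct a regular cover of $\Sht_r$, from which regularity will later be descended.

By a \emph{chart} we mean an affine scheme $S$, \'etale over $\Sht_r$, together with a coordinate $t$ on $\Ec/\pf^n\Ec$. Charts cover $\Sht_r$ by Lemma \ref{lemCoord}. They are smooth over $X'$ and have pure dimension $2r-1$. We fix a chart, write $f$ for the equation and put $G = \ker f = \uE[\pf^n]$. Note that $G$ is \'etale over $S^\circ$.

\subsection{First order deformations.}
Let $k$ be an algebraic closure of $\Fq$, and let $k[\eps]$ be the ring of dual numbers.

\begin{lem}
\label{lemTan}
Let $s \in S(k)$ have its leg at $0$. The space $W \se \Tan_s S_k$ of tangent vectors along which all coefficients of $f$ are constant has dimension at most $r-1$.
\end{lem}

\begin{proof}
Let $(\bar\Ec, \bar\ph)$ be the shtuka at $s$ and put $\Vc = \sigma^*\bar\Ec$. The Frobenius of the first infinitesimal neighbourhood $S_1$ of $s$ in $S_k$ factors through $s$. So over $S_1$ we have $\sigma^*\Ec = \Vc \otimes_k \Oc_{S_1}$ canonically, and the cokernel of $\ph^{-1}$ at $\infty$ defines a map $\rho \colon S_1 \to \mathbb{P}(\Vc|_\infty) \cong \mathbb{P}^{r-1}_k$. We show that $d\rho$ is injective on $W$.

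Let $(\Ec,\ph)$ be the shtuka over $k[\eps]$ given by a vector in $W \cap \ker d\rho$. Call a subsheaf of $\sigma^*\Ec = \Vc[\eps]$ \emph{constant} if it arises from a subsheaf of $\Vc$ by extension of scalars. Since the vector lies in $\ker d\rho$, the subsheaf $\ph^{-1}(\Ec)$ is constant over $X \setminus \{0\}$.

Now consider the reduction $\ph_n \colon (\Vc/\pf^n\Vc)[\eps] \to \Ec/\pf^n\Ec$ of $\ph$. The basis $\sigma^*(\tau^it)$ of its source lies in $\Vc/\pf^n\Vc$. With respect to this basis and the basis $\tau^it$ of the target, $\ph_n$ is the companion matrix of $f$. By assumption this matrix has entries in $k$, and it has corank one because the leg of $s$ is $0$. This has two consequences. First, $\coker\ph_n$ has dimension two over $k$, as does $\coker\ph$, so $\pf^n\Ec$ lies in the image of $\ph$ over $X'$. Second, $\ker\ph_n$ is defined over $k$, so its preimage $\ph^{-1}(\pf^n\Ec) \se \Vc[\eps]$ is constant over $X'$.

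Thus, on all of $X$, the map $\ph^{-1}$ identifies $\pf^n\Ec$ with the constant subsheaf $\bar\ph^{-1}(\pf^n\bar\Ec)[\eps]$. Hence $\theta = \bar\ph \circ \ph^{-1}$ is an isomorphism $\Ec \to \bar\Ec[\eps]$. It is the identity modulo $\eps$, so $\sigma^*\theta$ is the identity of $\Vc[\eps]$, and $\theta \circ \ph = \bar\ph \circ \sigma^*\theta$. Comparing cokernels shows that the leg is constant too. The deformation is therefore trivial. As $S$ is \'etale over $\Sht_r$, the tangent vector is zero.
\end{proof}

\subsection{Regularity at full level.}
Put $N = (\pf^{-n}/\Oc_0)^r$. Let $Z$ be the closed subscheme of $\underline{\Hom}_{\Oc_0}(N, G) \cong G^r$ consisting of the $\iota$ with $f_{\iota,N} = f$. We impose no condition on the $\pf$-torsion of $N$.

\begin{thm}
\label{thmFull}
The scheme $Z$ is regular. It is finite flat over $S$ and \'etale over $S^\circ$.
\end{thm}

\begin{proof}
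Clearly $Z$ is finite over $S$ and unramified over $S^\circ$. We first describe its points over $s \in S(\ell)$. The $\varpi$-torsion of $G(\ell)$ is the set of roots of the equation of $\Ec/\pf\Ec$. This equation has degree $q^r$ and is inseparable if the leg is $0$. So the minimal number $d$ of generators of the finite $\Oc_0$-module $G(\ell)$ satisfies $d \leq r$, with $d < r$ if the leg is $0$.

All roots of an additive polynomial have the same multiplicity. Hence $f_{\iota,N} = f$ holds over $\ell$ if and only if $\iota \colon N \to G(\ell)$ is surjective. Such $\iota$ exist since $d \leq r$. Fix generators $y_1, \ldots, y_d$ of $G(\ell)$. For each surjection $\iota$ there is an $\Oc_0/\pf^n$-basis $\alpha_1, \ldots, \alpha_r$ of $N$ with
\begin{equation}
\label{eqBasis}
(\iota(\alpha_1), \ldots, \iota(\alpha_r)) = (y_1, \ldots, y_d, 0, \ldots, 0).
\end{equation}
Indeed, preimages of the $y_i$ are independent modulo $\varpi$. They extend to a basis, and the new basis vectors can be moved into $\ker\iota$ by subtracting combinations of the old ones.

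So $Z_k \to S_k$ is finite and surjective, and $\Aut(N)$ acts transitively on its fibres over closed points. Some point in each such fibre has a local ring of dimension $2r-1$, and by transitivity all do.

It remains to show that $\dim \Tan_z Z_k \leq 2r-1$ for each $z \in Z(k)$. Over $S^\circ$ this holds because $Z$ is unramified. If the leg is $0$, choose a basis as in \eqref{eqBasis}, so that $\iota(\alpha_r)$ vanishes at $z$. Let $W' \se \Tan_z Z_k$ be the subspace on which the differentials of the $r$ functions $\iota(\alpha_i)$ vanish. It has codimension at most $r$. It injects into $\Tan_s S_k$, since these functions embed $Z$ into $\A^r_S$. For a $k[\eps]$-point in $W'$ we have $\iota(\alpha_r) = 0$, so $\iota$ kills $\Oc_0\alpha_r$ and
$$ f = \prod_{\alpha \in N/\Oc_0\alpha_r} (T - \iota(\alpha))^{q^n} $$
has coefficients in $k$. Lemma \ref{lemTan} gives $\dim W' \leq r-1$, as required.

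Thus $Z$ is smooth over $\Fq$ of pure dimension $2r-1$. The finite map $Z \to S$ is then flat, and it is \'etale where it is unramified.
\end{proof}

\section{Drinfeld \texorpdfstring{$\Gamma_0(\pf^n)$}{Gamma0}-level structures on shtukas}
\label{secCyc}

We replace the fppf-local condition in Definition \ref{defnLevel} by equations, and then identify $Z$ with a finite flat cover of the moduli space.

\subsection{Equations for cyclicity.}
Let $\Fc$ be a $\pf^n$-torsion shtuka of rank $d$. We call a flag $\Fc = \Fc^0 \supseteq \ldots \supseteq \Fc^d = 0$ with invertible graded pieces \emph{triangular} if $\tau\Fc^j \se \Fc^j$ and $\varpi\Fc^{j-1} \se \Fc^j$ for all $j$. Local bases $v_j$ of $\Fc^{j-1}/\Fc^j$ then determine functions $a_j$ and $b_j$ by
$$ \tau v_j \equiv a_jv_j \bmod \Fc^j \quad (1 \leq j \leq d), \qquad \varpi v_j \equiv b_jv_{j+1} \bmod \Fc^{j+1} \quad (1 \leq j < d). $$

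\begin{defn}
A triangular flag is \emph{standard} if for all $1 \leq j < d$ we have
\begin{equation}
\label{eqStd}
a_j = b_j^{q-1}a_{j+1}.
\end{equation}
\end{defn}

Replacing each $v_j$ by $u_jv_j$ multiplies both sides of \eqref{eqStd} by $u_j^{q-1}$. So the condition does not depend on the bases.

Suppose now that $\Fc$ has rank $n$ and a coordinate $t$, with $f$ and $\pi$ as before, and put $H = \ker f$. By Lemma \ref{lemCoord}, a complete $\tau$-stable flag amounts to a sequence
$$ f_0 = T, \qquad f_j = (\tau - a_j) \circ f_{j-1}, \qquad f_n = f, $$
and we take $v_j = f_{j-1}t$. We identify a point $P \in H(R)$ with the linear map $\iota \colon \pf^{-n}/\Oc_0 \to H(R)$ sending $\varpi^{-n}$ to $P$. We write $P_j = \varpi^{n-j}P$ and $f_{P,j} = f_{\iota,\pf^{-j}/\Oc_0}$. If the flag is triangular, then the homomorphism $P_{j+1} \colon \Fc \to R$ kills $\Fc^{j+1}$. Evaluating it on $\varpi v_j$ gives
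\begin{equation}
\label{eqShift}
f_{j-1}(P_j) = b_j \, f_j(P_{j+1}).
\end{equation}

\begin{lem}
\label{lemFlag}
\begin{enumerate}
\item If $P$ is a generator of $H$, then the $f_{P,j}$ define a standard flag.
\item Let $(f_j)$ be a standard flag and let $P \in R$ satisfy $f_{n-1}(P)^{q-1} = a_n$. Then $P$ is a generator of $H$, and $f_{P,j} = f_j$ for all $j$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By \eqref{eqRec} and \eqref{eqGen}, the $f_j = f_{P,j}$ define a $\tau$-stable flag with $a_j = f_{j-1}(P_j)^{q-1}$. Let $\alpha$ run through representatives of $\pf^{-j}/\pf^{-1}$, so that $\varpi\alpha$ runs through $\pf^{1-j}/\Oc_0$. As $f_1$ divides $\pi$, the polynomial
$$ f_{j-1} \circ \pi = \prod_\alpha \pi(T - \iota(\alpha)) \qquad \text{is divisible by} \qquad \prod_\alpha f_1(T - \iota(\alpha)) = f_j. $$
This says that $\varpi v_j \in \Fc^j$, so the flag is triangular. The $(q-1)$-th power of \eqref{eqShift} is \eqref{eqStd}.

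(2) We have $f = f_{n-1} \cdot (f_{n-1}^{q-1} - a_n)$ in $R[T]$, so $P \in H(R)$. Descending induction with \eqref{eqStd} and \eqref{eqShift} gives $f_{j-1}(P_j)^{q-1} = a_j$ for all $j$. Ascending induction with \eqref{eqRec} then gives $f_{P,j} = f_j$. Finally $f_1$ divides $\pi$, because $\varpi t \in \Fc^1$. So \eqref{eqGen} holds.
\end{proof}

\begin{thm}
\label{thmCyc}
Let $\Fc$ be a $\pf^n$-torsion shtuka of rank $n$ that has a coordinate \'etale-locally. Then $H = \Dr_q(\Fc)$ is cyclic if and only if $\Fc$ has a standard flag. In this case the standard flag is unique, and the scheme $H^\times$ of generators is finite locally free of rank $q^{n-1}(q-1)$.
\end{thm}

\begin{proof}
Assume first that the base is $\Spec R$ and that $\Fc$ has a coordinate and a standard flag $(f_j)$. By \eqref{eqGen}, $H^\times$ is a closed subscheme of $H$. By Lemma \ref{lemFlag}(2) it contains
$$ C = \Spec R[T]/(f_{n-1}^{q-1} - a_n), $$
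which is free of rank $q^{n-1}(q-1)$. We claim that $H^\times = C$.

The surjection $\Oc(H^\times) \to \Oc(C)$ splits as a map of $R$-modules. Its kernel is thus finitely generated and compatible with base change. By Nakayama's lemma we may assume $R = \ell$. Let $B$ be a local ring of the finite $\ell$-scheme $H^\times$, and let $P \in B$ be the tautological generator. We must show that $f_{n-1}(P)^{q-1} = a_n$.

Suppose $a_n \neq 0$. Then some root of $f$ is not a root of $f_{n-1}$. The residue of $P$ generates the module $H(\ell)$, so it does not lie in the proper submodule $(\ker f_{n-1})(\ell)$. Hence $f_{n-1}(P)$ is a unit, and the claim follows from $f(P) = 0$.

Suppose $a_n = 0$. Then all $a_j$ vanish by \eqref{eqStd}, so $f_j = \tau^j$ and $P$ is nilpotent. Let $a'_j \in B$ be the constants of the standard flag $(f_{P,j})$ from Lemma \ref{lemFlag}(1). They are all multiples of the nilpotent element $a'_n = f_{P,n-1}(P)^{q-1}$. Comparing coefficients of $\tau^{n-1}$ in $(\tau - a'_n) \circ \ldots \circ (\tau - a'_1) = \tau^n$ gives
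$$ a'_n + (a'_{n-1})^q + \ldots + (a'_1)^{q^{n-1}} = 0. $$
So $a'_n$ is a multiple of $(a'_n)^q$, which forces $a'_n = 0$. Then all $a'_j$ vanish, $f_{P,n-1} = f_{n-1}$, and $f_{n-1}(P)^{q-1} = a'_n = 0$. This proves the claim.

In particular, $H$ acquires a generator over the fppf cover $H^\times$. By the claim and Lemma \ref{lemFlag}(2), every standard flag on $\Fc$ becomes equal over $H^\times$ to the flag of the tautological generator. So there is only one. These conclusions are \'etale-local, so they hold over any base.

Conversely, if $H$ is cyclic, then a standard flag exists fppf-locally by Lemma \ref{lemFlag}(1). It descends because it is unique.
\end{proof}

\begin{cor}
\label{corEq}
A $\Gamma_0(\pf^n)$-level structure on $\uE$ is the same as a triangular flag $(\Fc^j)_{0 \leq j \leq nr}$ in $\Ec/\pf^n\Ec$ satisfying \eqref{eqStd} for all $j$ not divisible by $n$. In particular, $\ShtG \to \Sht_r$ is schematic and projective.
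\end{cor}

\begin{proof}
Given a level structure, refine it by the unique standard flags on the $\Ec_{i-1}/\Ec_i$. Theorem \ref{thmCyc} applies to these subquotients by Lemma \ref{lemCoord}. Conversely, given a flag, the preimages of the $\Fc^j$ in $\Ec$ are Drinfeld shtukas by Lemma \ref{lemIsog} and induction on $j$. Those with $j = ni$ form a level structure by Theorem \ref{thmCyc}. The two constructions are mutually inverse, and the conditions define a closed subscheme of the bundle of complete flags.
\end{proof}

\subsection{Regularity of the moduli stack.}
\label{secReg}

\begin{proof}[Proof of Theorem \ref{thmMain}]
By Corollary \ref{corEq}, $\ShtG$ is a Deligne-Mumford stack locally of finite type over $\Fq$. The other assertions can be checked over a chart $S$. We keep the notation of Section \ref{secFull} and consider the projective $S$-scheme $Y = S \times_{\Sht_r} \ShtG$.

Over $Y$, let $g_i$ be the equation of $\Ec/\Ec_i$, and write $g_i = h_i \circ g_{i-1}$. Then $H_i = \ker h_i = \Dr_q(\Ec_{i-1}/\Ec_i)$ is cyclic. Let $\widetilde Y$ be the $Y$-scheme of tuples $(Q_1, \ldots, Q_r)$ such that $Q_i \in \ker g_i$ and $g_{i-1}(Q_i) \in H_i^\times$. By Lemma \ref{lemCoord}(3) and Theorem \ref{thmCyc}, the map $\widetilde Y \to Y$ is finite, flat and surjective. We show that $\widetilde Y \cong Z$.

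Let $\iota \colon N \to G$ send the standard basis to $Q_1, \ldots, Q_r$, and let $N_i \se N$ be the sum of the first $i$ summands. The map $g_{i-1} \colon \ker g_i \to H_i$ is $\Oc_0$-linear and $g_{i-1}(Q_i)$ is a generator, so
$$ g_i(T) = h_i(g_{i-1}(T)) = \prod_{a \in \Oc_0/\pf^n} g_{i-1}(T - aQ_i). $$
By induction we obtain
\begin{equation}
\label{eqRecover}
g_i = f_{\iota,N_i} \qquad (0 \leq i \leq r).
\end{equation}
For $i = r$ this says that $\iota$ is a point of $Z$. It also shows that $\iota$ determines the level structure. So $\widetilde Y \to Z$ is a proper monomorphism, that is, a closed immersion.

A geometric point of $Z^\circ$ is an isomorphism $\iota$ from $N$ onto the reduced scheme $G_\ell$. By Lemma \ref{lemCoord}, the polynomials \eqref{eqRecover} define a filtration of $\Ec/\pf^n\Ec$ by torsion shtukas. Here $H_i$ is the constant module $N_i/N_{i-1}$, and the $i$-th basis vector visibly satisfies \eqref{eqGen}. By Lemma \ref{lemFlag}(1) and Corollary \ref{corEq}, the point lies in $\widetilde Y$. Now $Z$ is reduced and flat over $X'$ by Theorem \ref{thmFull}. So $Z^\circ$ is dense, and $\widetilde Y = Z$.

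We have obtained a finite flat surjection $Z \to Y$ over $S$. As $Z$ is regular, flat over $S$ and quasi-finite over $S$, so is $Y$. Being proper, $Y$ is then finite over $S$. Over $S^\circ$, the geometric fibres of $Y$ are reduced because those of $Z$ are. So $Y^\circ \to S^\circ$ is \'etale.
\end{proof}

\section{Comparison with naive level structures}
\label{secComp}

We deduce Theorem \ref{thmComp}, working with the descriptions by lattice chains from \cite[Section 2.5]{Bie23}. We keep the schemes $Z \to Y \to S$ attached to a chart.

\subsection{Naive level structures and the parahoric limit.}
A \emph{naive level structure} on $\uE$ is a $\tau$-stable filtration $\Ec = \Ec_0 \supseteq \ldots \supseteq \Ec_r = \pf^n\Ec$ such that
\begin{equation}
\label{eqNaive}
\text{each } \Ec_{i-1}/\Ec_i \text{ is a line bundle on } D_{n,S}.
\end{equation}
The corresponding stack is $\Sht_{r,\Omega}$. An $\Oc_{D_{n,S}}$-module $\Fc$ that is locally free of rank $n$ over $S$ is a line bundle exactly where it is generated by one element, that is, where the fibres of $\Fc/\varpi\Fc$ have dimension at most one. So for such modules \eqref{eqNaive} is an open condition.

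We order $\Z^r$ componentwise and put $\one = (1, \ldots, 1)$ and $|\um| = \sum m_j$. The set
$$ \Lambda = \{ \um \in \Z^r \colon m_1 \geq \ldots \geq m_r \geq m_1 - n \} $$
is stable under componentwise minima and under translation by $\Z\one$. Its subset $\Lambda_0 = \{m_r = 0\}$ labels the vertices in $\Omega$. The facets $\ff \prec \Omega$ correspond to the non-empty totally ordered subsets of $\Lambda$ that are stable under $\Z\one$. The stack $\Sht_{r,\ff}$ parametrises chains of Drinfeld shtukas $\uE_\um$ with a common leg, indexed by this subset, such that
\begin{equation}
\label{eqChain}
\uE_{\um+\one} = \pf\uE_\um, \qquad \uE_{\um'} \se \uE_\um \text{ with quotient locally free of rank } |\um'| - |\um| \text{ over } S \text{ if } \um \leq \um'.
\end{equation}

Put $\Lc = \varprojlim_{\ff \prec \Omega} \Sht_{r,\ff}$. As $\Omega$ is simply connected, the shtukas occurring in a point of $\Lc$ are consistently identified with each other outside $0$. Any $\um \leq \um'$ in $\Lambda$ are joined by the sequence $\min(\um', \um + j\one)$ for $j \geq 0$, and consecutive terms lie in a common facet. So $\Lc$ parametrises families $(\uE_\um)_{\um \in \Lambda}$ satisfying \eqref{eqChain}. For such a family we write $\Ec_i = \Ec_{\un^{(i)}}$ and $\Ec = \Ec_0$, where $\un^{(i)} = (n, \ldots, n, 0, \ldots, 0)$ has $i$ non-zero entries.

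A family is determined by $\uE$ and the quotients $\Ec/\Ec_\um$ of $\Ec/\pf^n\Ec$ for $\um \in \Lambda_0$. The $\Ec_\um$ must be stable under $\tau$ and $\varpi$, and must satisfy $\pf\Ec_\um \se \Ec_{\um'} \se \Ec_\um$ whenever $\um \leq \um' \leq \um + \one$ in $\Lambda_0$. These conditions are closed, and by Lemma \ref{lemIsog} they are sufficient. Thus $L = S \times_{\Sht_r} \Lc$ is a closed subscheme of a product $\Gr$ of Grassmannians over $S$.

For a naive level structure, choose locally along $\{0\} \times S$ a basis $e_1, \ldots, e_r$ of $\Ec$ such that $\Ec_i$ is spanned by $\varpi^ne_1, \ldots, \varpi^ne_i, e_{i+1}, \ldots, e_r$. The map $\Sht_{r,\Omega} \to \Lc$ sends it to the family
\begin{equation}
\label{eqFamily}
\Ec'_\um = \bigoplus_{j=1}^r \pf^{m_j}e_j = \sum_{j=1}^r \pf^{m_j}\Ec_{j-1}.
\end{equation}
The two expressions agree because $\um = \min_j (\un^{(j-1)} + m_j\one)$ for $\um \in \Lambda$. The first shows that the quotients are locally free of the correct ranks. The second shows that $\Ec'_\um$ is $\tau$-stable and independent of the basis.

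\begin{prop}
\label{propOpen}
The map $\Sht_{r,\Omega} \to \Lc$ is an isomorphism onto the open substack where \eqref{eqNaive} holds.
\end{prop}

\begin{proof}
We have to show that a family satisfying \eqref{eqNaive} equals the family \eqref{eqFamily} built from its members $\Ec_i$. Since $\un^{(j-1)} + m_j\one \geq \um$ for all $j$, we have $\Ec'_\um \se \Ec_\um$ by \eqref{eqChain}. For $\um \in \Lambda_0$, the map $\Ec/\Ec'_\um \to \Ec/\Ec_\um$ is a surjection of vector bundles of the same rank on the base, hence an isomorphism.
\end{proof}

\subsection{The schematic image.}
For $\um \in \Lambda_0$ put $N_\um = \bigoplus_j \pf^{-m_j}/\Oc_0 \se N$. Over $Z$, the polynomial $f_{\iota,N_\um}$ divides $f$, so it defines a quotient of $\Ec/\pf^n\Ec$ by Lemma \ref{lemCoord}. Together these quotients give a map $\psi \colon Z \to \Gr$.

\begin{lem}
\label{lemEt}
At a geometric point of $Z^\circ$, the associated $\Gamma_0(\pf^n)$-level structure is naive, and $\psi$ is given by the family \eqref{eqFamily}.
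\end{lem}

\begin{proof}
Evaluation on $\iota \colon N \cong G(\ell)$ gives an $\ell \otimes \Oc_0$-linear map $\Ec/\pf^n\Ec \to \Hom_\Fq(N,\ell)$, which sends $gt$ to $g \circ \iota$. It is bijective, as a non-zero polynomial of degree less than $q^{nr}$ cannot vanish on $G(\ell)$. It takes the submodule generated by $f_{\iota,N_\um}t$ to the annihilator of $N_\um$. The dual of the $j$-th summand of $N$ is free of rank one over $\ell[\varpi]/(\varpi^n)$, say with basis $e_j$. The annihilator of $N_\um$ is then $\bigoplus_j \pf^{m_j}e_j$. In view of \eqref{eqRecover}, this proves both assertions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmComp}]
The map $\Sht_{r,\Omega} \to \Lc$ is an open immersion by Proposition \ref{propOpen}. It is quasi-compact because $\Lc$ is locally noetherian.

If a torsion shtuka $\Fc$ is a line bundle on $D_{n,S}$, then the flag $(\varpi^j\Fc)$ is standard. Indeed, for a local basis $v$ and $v_j = \varpi^{j-1}v$, all $b_j$ are $1$ and all $a_j$ are equal. By Corollary \ref{corEq}, $\Sht_{r,\Omega}$ is therefore the open substack of $\ShtG$ where \eqref{eqNaive} holds. For $n = 1$ this condition is empty. For any $n$ it holds away from $0$ by Lemma \ref{lemEt}. As $\ShtG$ is flat over $X'$, the substack $\Sht_{r,\Omega}$ is dense. Since $\ShtG$ is reduced, it remains to extend $\Sht_{r,\Omega} \to \Lc$ to a closed immersion $\ShtG \to \Lc$ over $\Sht_r$. Such an extension is unique, so we may construct it over a chart.

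As $Z$ is reduced, Lemma \ref{lemEt} shows that $\psi$ agrees on $Z^\circ$ with the composition $Z^\circ \to Y^\circ \to L$. By density, $\psi$ factors through $L$. Its two pullbacks to $Z \times_Y Z$ agree away from $0$. They agree everywhere, because $Z \times_Y Z$ is flat over $X'$ and $L$ is separated. So $\psi$ descends to a map $Y \to L$. By \eqref{eqRecover}, this map sends a level structure $(\Ec_i)$ to a family with the same members $\Ec_i$. It is thus a proper monomorphism, and by Proposition \ref{propOpen} it extends the given map on the naive locus.
\end{proof}

\begin{cor}
For $1 \leq n' \leq n$, the map between the stacks with naive level extends to a finite flat map $\ShtG \to \Sht_{r,\Gamma_0(\pf^{n'})}$.
\end{cor}

\begin{proof}
Restricting families to the standard simplex of side length $n'$ preserves naive level structures, so it induces a map of schematic images. Its source and target are finite over $\Sht_r$ and regular of pure dimension $2r-1$.
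\end{proof}

\begin{remark}
\label{remBack}
Away from $0$, the map $\Sht_{r,\Omega} \to \Lc$ is an open and closed immersion; compare the formulation in the introduction of \cite{Bie24}. It need not be surjective. For $r = n = 2$, a point of $\Lc$ is a chain $\uE \supset \uE' \supset \uE''$ with both quotients of rank one. Away from $0$ there are $(q+1)^2$ such chains over each geometric point of $\Sht_2$. The $q+1$ chains with $\Ec'' = \pf\Ec$ do not come from a level structure.
\end{remark}

\end{document}
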